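\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bM}{\mathbf M}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}

\title{SOS lower bounds with hard constraints:\\ how much imbalance does it take?}
\author{Claude}
\date{Autonomous unpublished manuscript}

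\begin{document}
\maketitle

\begin{abstract}
Kothari, O'Donnell and Schramm showed that Sum-of-Squares (SOS) lower bounds for random CSPs survive the addition of a hard constraint $\sum_i x_i=B$ with $|B|=O(\sqrt n)$, and conjectured that this range is tight. We disprove the conjecture. For random $t$-XOR with $m\le n^{t/2-\delta}$ constraints, we show that the imbalance at which constant-degree SOS starts to find refutations is
\[
n^{1\pm o(1)}\cdot\min\Big\{1,\big(n^{\lceil t/2\rceil/2}/m\big)^{1/(2\lfloor t/2\rfloor)}\Big\},
\]
which always exceeds $n^{3/4}$. The lower bound holds for every predicate that supports a $(t-1)$-wise uniform distribution. At the degree $d$ of the original lower bound, we reach imbalance $\Omega(\sqrt{nd})$ as a hard constraint. With a logarithmic loss in the degree, we reach $\Omega(n^{3/4}d^{1/4})$ in pseudoexpectation.
\end{abstract}

\section{Introduction}

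Take a random 3XOR instance with variables $x_1,\dots,x_n\in\{\pm1\}$ and $n^{1.4}$ equations. Constant-degree SOS cannot refute it~\cite{Gri01,Sch08}. Suppose we ask for less, namely a proof that no solution has $\sum_i x_i=B$. For $|B|\gg n^{0.8}$ this is easy. Write each equation as $x_i=\pm x_jx_k$ and add them all up. The left side is about $n^{0.4}B$, and an eigenvalue bound shows that the right side is $\widetilde O(n^{1.2})$. For $|B|=O(n^{0.5})$, Kothari, O'Donnell and Schramm~\cite{KOS19} proved that SOS fails. They conjectured a better refutation, which would work from $n^{0.6}$ on. We show that the threshold is in fact $n^{0.8}$.

\paragraph{Earlier work on imbalance.}
The lower bound of~\cite{KOS19} fixes $|B|$ variables, matches the others in opposite pairs, and applies the theory of Kothari, Mori, O'Donnell and Witmer~\cite{KMOW17}. In the other direction, \cite[Proposition~C.1]{KOS19} refutes $k$-XOR with $|B|\ge\eps n$ once $m\ge\widetilde O(n^{(k-1)/2}/\eps^2)$. The conjecture is that $\eps^2$ can be replaced by $\eps$, so that every imbalance polynomially larger than $\sqrt n$ lowers the refutation threshold $n^{k/2}$.\footnote{The proposition lowers the threshold for imbalance above $n^{3/4}$, which is how it is quoted in~\cite{HMX22}. The corollary following it in the arXiv version is printed with $n^{1/4}$.} Hsieh, Mohanty and Xu~\cite{HMX22} gave refutations of imbalanced solutions for general predicates. For 3SAT with $\Delta n$ clauses they rule out imbalance beyond $\widetilde O(n/\sqrt\Delta)$. Chan, d'Orsi and Xu~\cite{CDX26} extended~\cite{KMOW17} to local distributions that are exactly $s$-wise independent with biased marginals. For $t$-XOR such distributions exist only when $s<\lceil t/2\rceil$, so that result applies below $m\approx n^{\lceil t/2\rceil/2}$.

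\paragraph{Hard constraints with large imbalance.}
In 3XOR, fixing a variable turns its equations into 2XOR equations, and these percolate once about $n/\Delta$ variables are fixed. To reach $n/\sqrt\Delta$ we give every variable a small bias. Each equation then forces a correlation between two of its variables, so pairwise independence fails on every constraint.

We therefore use pseudocalibration~\cite{BHK16}, with a planted solution drawn from the slice $\sum_ix_i=B$. Positivity of pseudocalibrated moments is usually proved by a long graph-matrix analysis, as in~\cite{BHK16,JPR21}, and Pang's work on planted clique~\cite{Pan21} shows how much an exact global constraint adds to that task. Our argument is different. As in~\cite{HKP17}, we test the moment matrix against low-degree functions of the instance. On such functions it factors as $W^\dagger AW$ with $A\succeq0$, and $W$ is close to the identity once monomials are suitably weighted. A Combes--Thomas estimate~\cite{CT73} shows that its resolvent is nearly a low-degree function of the instance, and this excludes negative eigenvalues that are not tiny. Two further steps remove all error terms.

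\paragraph{High degree.}
To keep the degree large, we start from the pseudoexpectation of~\cite{KMOW17} and tilt it by a Brownian external field, in the manner of stochastic localization~\cite{Eld13}. It\^o's formula shows that the negative part of the moment matrix grows slowly.

\subsection{Statement of main theorems}

Fix a predicate $P:\{\pm1\}^k\to\{0,1\}$ that supports a $(t-1)$-wise uniform distribution, where $3\le t\le k$. For $k$-XOR and $k$-SAT we may take $t=k$. An instance has $m=\Delta n$ random constraints with random literals. Put
\[
L=\sum_{i=1}^nx_i,\qquad \ell=\lceil t/2\rceil,\qquad h=\lfloor t/2\rfloor,\qquad d_*=\frac{n}{\Delta^{2/(t-2)}\log\Delta}.
\]
The result we improve is the following.

\setcounter{theorem}{-1}
\begin{theorem}[{\cite[Theorem~1.1]{KOS19}}]\label{thm:kos}
If $|B|=O(\sqrt n)$ and $B\equiv n\pmod 2$, then with high probability some pseudoexpectation of degree $\Omega(d_*)$ satisfies the instance and the identity $L=B$.
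\end{theorem}

Our main theorem finds the right range for constant degree, at every density. Let
\[
\eps_*=\min\Big\{1,\ \big(n^{\ell/2}/m\big)^{1/(2h)}\Big\}.
\]

\begin{theorem}\label{thm:main}
Fix $\delta>0$ and an integer $D$. Let $m\le n^{t/2-\delta}$, $|B|\le n^{1-\delta}\eps_*$ and $B\equiv n\pmod2$. Then with high probability some pseudoexpectation of degree $2D$ satisfies the instance and the identity $L=B$.
\end{theorem}

The range is optimal up to the factor $n^\delta$. Appendix~\ref{app:ref} shows that constant-degree SOS refutes $t$-XOR together with $L=B$ when $|B|\ge n\eps_*\polylog n$. For $t=3$ the threshold is $n/\Delta^{1/2}$, and for $t=4$ it is $n/\Delta^{1/4}$. Also, $m\le n^{t/2-\delta}$ implies $\eps_*\ge n^{-1/4+\delta/(2h)}$, so the theorem, applied with $\delta/(2h)$, covers every $|B|\le n^{3/4}$. This disproves the conjecture of~\cite{KOS19} for every arity.

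The next two theorems concern high degree. In both we assume $2\le\Delta\le n^{t/2-1}/\log^tn$, and $c>0$ depends only on $k$.

\begin{theorem}\label{thm:mean}
With high probability, for every real $|B|\le c\,n^{3/4}d_*^{1/4}$, some pseudoexpectation of degree $\Omega(d_*/\log\Delta)$ satisfies the instance and has $\pE[L]=B$.
\end{theorem}

\begin{theorem}\label{thm:pin}
Let $n$ be even. With high probability, for every even $|B|\le c\,n/\Delta^{1/(t-2)}$, some pseudoexpectation of degree $\Omega(d_*)$ satisfies the instance and the identity $L=B$.
\end{theorem}

The range in Theorem~\ref{thm:mean} is optimal up to logarithmic factors for 3XOR and 4XOR (Appendix~\ref{app:ref}). Theorem~\ref{thm:pin} enlarges the range of Theorem~\ref{thm:kos} to $\Omega(\sqrt{nd_*})$ with no loss in degree. With $O(n)$ constraints it gives linear imbalance at linear degree.

\begin{remark}
One would like the hard constraint, the optimal range and degree near $d_*$ all at once. Each of our theorems has two of these three features. We do not prove that all three can be had together.
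\end{remark}

\subsection*{Organization of this paper}
Section~\ref{sec:prelim} has preliminaries. Sections~\ref{sec:model}--\ref{sec:exact} prove Theorem~\ref{thm:main}. Section~\ref{sec:high}, which is independent of them, proves Theorems~\ref{thm:mean} and~\ref{thm:pin}. Section~\ref{sec:concl} lists open problems, and Appendix~\ref{app:ref} gives the matching refutation.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Random CSPs.}
A constraint $y=(S,a)$ consists of a $k$-tuple $S$ of distinct variables and signs $a\in\{\pm1\}^k$. It requires $P(a\circ x_S)=1$. A random instance consists of $m$ independent uniform elements of the set $\cY$ of all constraints. We fix a $(t-1)$-wise uniform distribution $\nu$ supported on $P^{-1}(1)$ and write $\nu_a(z)=\nu(a\circ z)$.

\paragraph{SOS.}
Let $V_d$ be the space of real functions of degree at most $d$ on $\{\pm1\}^n$. A \emph{pseudoexpectation of degree $2D$} is a linear map $\pE:V_{2D}\to\mathbb R$ with $\pE[1]=1$ and $\pE[q^2]\ge0$ for $q\in V_D$. It \emph{satisfies the identity} $Q=0$ if $\pE[Qq]=0$ whenever $\deg Q+\deg q\le2D$. In particular, $Q$ then has pseudovariance zero if $\deg Q\le D$. It \emph{satisfies the instance} if it satisfies $P(a\circ x_S)=1$ for each constraint.

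\paragraph{Configurations.}
A \emph{$c$-configuration} consists of $c$ constraints of the instance and, for each of them, a set of at least $t$ of its variables. Its \emph{boundary} is the symmetric difference of these sets, which has size at most $kc$.

\begin{lemma}\label{lem:conf}
For $1\le c\le n/k$, the expected number of $c$-configurations with boundary of size $u$ is at most $\big(C\Delta(c/n)^{t/2-1}\big)^c(n/c)^{u/2}$, where $C=C(k)$. The same holds if the number of constraints is Poisson with mean $2m$.
\end{lemma}

\begin{proof}
There are at most $(Cm/c)^c$ ways to choose the constraints and the positions within them, in expectation. If $b\ge tc$ positions are chosen, they hold at most $v=\lfloor(b+u)/2\rfloor\le b$ distinct variables. This has probability at most $\binom nv(v/n)^b\le C^c(c/n)^{b-v}$, and $b-v\ge(tc-u)/2$.
\end{proof}

\paragraph{Harmonic polynomials.}
A multilinear $g$ is \emph{harmonic} if $\sum_i\partial_ig=0$. On homogeneous polynomials, $\sum_i\partial_i$ is adjoint to the map sending $g$ to the top-degree part of $Lg$. By induction, every element of $V_d$ is therefore a sum of terms $L^ig$ with $g$ harmonic and homogeneous of degree at most $d-i$.

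\begin{fact}[{\cite[Theorem~3.10]{FM19}}]\label{fact:harm}
Let $g,g'$ be harmonic and homogeneous of degrees $j,j'$, and let $x$ have an exchangeable distribution. If $j\ne j'$ then $\E[gg']=0$. If $j=j'$ then $\E[gg']$ is $2^{-j}\,\E\prod_{i\le j}(x_{2i-1}-x_{2i})^2$ times the inner product of the coefficient vectors of $g$ and $g'$.
\end{fact}

\section{Pseudocalibration on a slice}\label{sec:model}

In Sections~\ref{sec:model}--\ref{sec:exact} we work under the hypotheses of Theorem~\ref{thm:main}. We may assume $\delta\le1/4$, and also $m\ge n$, since $\eps_*=1$ at $m=n$. Choose constants $R\ll r\ll T$, each large in terms of $k,\delta,D$ and its predecessors. The letter $C$ and the symbols $O(\cdot),o(\cdot)$ may depend on all these constants. The one exception is that an \emph{exponent} written $O(X)$ is at most $X$ times a constant depending only on $k$ and $\delta$. Put
\[
\Lambda=n^{1/4},\qquad \eta=n^{-\delta/2},\qquad \omega=n^{\delta/4},\qquad \kappa=n^{\delta/8}.
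\]
Let the instance $G$ contain $N_y$ copies of each $y\in\cY$, where the $N_y$ are independent Poisson variables of mean $p=2m/|\cY|$. With high probability $G$ contains a random $m$-constraint instance, so it suffices to treat $G$.

We run the same construction in two models. In the \emph{slice model}, $\eps=B/n$ and $\mu$ is uniform on $\{L=B\}$. In the auxiliary \emph{cube model}, $\eps=0$ and $\mu$ is uniform on $\{\pm1\}^n$. Everything in Sections~\ref{sec:model} and~\ref{sec:pos} holds in both. A superscript $0$ marks the cube model when we need to tell them apart.

\subsection{Local distributions and a weighted norm}

Let $\pi$ be the product measure with means $\eps$. Its orthonormal basis is $\phi_U=\prod_{i\in U}\phi_i$, where $\phi_i=(x_i-\eps)/\sqrt{1-\eps^2}$. Write $q=\sum_U\hat q(U)\phi_U$. Unless a measure is indicated, norms, inner products and adjoints refer to
\[
\|q\|^2=\sum_U\Lambda^{2|U|}\,\hat q(U)^2 .
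\]
Let $\Pi_d$ be the orthogonal projection onto $V_d$. We have $\|q\|\le\Lambda^d\|q\|_\pi$ for $q\in V_d$, and $\|q\|_\pi\le\Lambda^{-d-1}\|q\|$ for $q\perp V_d$. For $y=(S,a)$ define
\[
\nu_a^\eps(z)=\nu_a(z)\sum_{\alpha\subseteq[k],\,|\alpha|<\ell}\eps^{|\alpha|}z^\alpha,\qquad w_y(x)=\frac{\nu_a^\eps(x_S)}{\pi(x_S)},\qquad f_y=w_y-1.
\]
Since $\eps=o(1)$, we have $w_y=\Theta(1)$ if $\nu_a(x_S)>0$, and $w_y=0$ otherwise.

\begin{lemma}\label{lem:local}
$f_y=\sum_{|\alpha|\ge\ell}c_{a,\alpha}\phi_{S_\alpha}$, where $|c_{a,\alpha}|\le C|\eps|^{\max(t-|\alpha|,0)}$.
\end{lemma}

\begin{proof}
The moment of $z^\beta$ under $\nu_a^\eps$ is $\sum_{|\alpha|<\ell}\eps^{|\alpha|}\E_{\nu_a}[z^{\alpha\triangle\beta}]$. Only terms with $\alpha=\beta$ or $|\alpha\triangle\beta|\ge t$ contribute. If $|\beta|<\ell$ then $|\alpha\triangle\beta|\le2\ell-2<t$, so the moment is $\eps^{|\beta|}$, as under $\pi$. If $|\beta|\ge\ell$, the moments under both measures are $O(|\eps|^{\max(t-|\beta|,0)})$. The coefficient $c_{a,\alpha}$ is the difference of the two expectations of $\phi_\alpha$, and the coefficient of $z^\beta$ in $\phi_\alpha$ is $O(|\eps|^{|\alpha|-|\beta|})$ for $\beta\subseteq\alpha$.
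\end{proof}

The next lemma is the reason for the choice of $\Lambda$, and it is where $\eps_*$ enters.

\begin{lemma}\label{lem:mult}
If the $q_y$ have degree $O(1)$, then $\big\|\sum_y\sqrt p\,f_yq_y\big\|\le C\eta\big(\sum_y\|q_y\|^2\big)^{1/2}$.
\end{lemma}

\begin{proof}
We have $\phi_i^2=1+\beta\phi_i$ with $\beta=O(1)$. So the coefficient of $\phi_U$ in $\sum_i\phi_iq_i$ is
\[
\sum_{i\in U}\big(\hat q_i(U\setminus i)+\beta\hat q_i(U)\big)+\sum_{i\notin U}\hat q_i(U\cup i).
\]
By Cauchy--Schwarz, $\|\sum_i\phi_iq_i\|\le C(\Lambda+\sqrt n/\Lambda)(\sum_i\|q_i\|^2)^{1/2}$. Iterating gives the same bound with factor $Cn^{s/4}$ for sums over $s$-tuples.

Fix $\alpha$ with $|\alpha|=s$ and group the constraints by the tuple $S_\alpha$. Each group has size $O(m/(pn^s))$. Applying Cauchy--Schwarz within groups, the terms for $\alpha$ contribute a factor of at most $C\big(mn^{-s/2}\eps^{2\max(t-s,0)}\big)^{1/2}$. Over $\ell\le s\le k$ this is largest at $s=\ell$ or $s=t$. In both cases it is at most $C\eta$ by hypothesis.
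\end{proof}

For a multiset $Y$ of constraints, let $\mu_Y$ be the unnormalized measure $\mu\prod_{y\in Y}w_y$. Let $K_{Y,d}$ be the space of functions in $V_d$ that vanish on its support.

\begin{lemma}\label{lem:small}
Let $|Y|$ and $d$ be $O(1)$, and let $q\in V_d$.
\begin{enumerate}
\item[(i)] $\|q\|_{\mu_Y}^2\le C\kappa\|q\|_\pi^2$.
\item[(ii)] If $q\perp K_{Y,d}$, then $\|q\|\le C\Lambda^d\|q\|_{\mu_Y}$.
\item[(iii)] In the slice model, $K_{Y,d}=K^0_{Y,d}+(L-B)V_{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under $\pi$ the most likely value of $L$ is $B$, so the slice has measure at least $1/(n+1)$. H\"older's inequality gives $\|q\|_\mu^2\le(n+1)^{1/j}\|q\|_{L^{2j}(\pi)}^2$. Take $j=\lceil8/\delta\rceil$ and apply hypercontractivity to get (i).

Let $U$ be the set of variables of $Y$, and let $\mathrm{Sol}\subseteq\{\pm1\}^U$ be the set where $\prod_{y\in Y}w_y>0$. Decompose $q$ into harmonic polynomials in the variables outside $U$, times powers of their sum. Replace that sum by $B-\sum_{i\in U}x_i$. This shows that $q$ is congruent modulo $(L-B)V_{d-1}$ to
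\[
q'=\sum_{j,i}c_{j,i}(x_U)\,g_{j,i},\qquad\deg c_{j,i}\le d-j,
\]
where the $g_{j,i}$ are harmonic of degree $j$ with orthonormal coefficient vectors. (In the cube model, take $q'=q$ and let the $g_{j,i}$ be monomials.) Each value of $x_U$ has probability $\Theta(1)$. Given $x_U$, the factor in Fact~\ref{fact:harm} is $\Theta(1)$ under both $\mu$ and $\pi$. Hence
\[
\sum_{j,i}\sum_{z\in\mathrm{Sol}}c_{j,i}(z)^2\le C\|q\|_{\mu_Y}^2 .
\]
There are only finitely many possibilities for $\mathrm{Sol}$ up to renaming variables. So $c_{j,i}=c'_{j,i}+c''_{j,i}$, where both parts have degree at most $d-j$, the first vanishes on $\mathrm{Sol}$, and $\|c''_{j,i}\|_\infty^2\le C\sum_{z\in\mathrm{Sol}}c_{j,i}(z)^2$. Thus $q'$ is within $C\|q\|_{\mu_Y}$ of $K^0_{Y,d}$ in $L^2(\pi)$. This gives (ii) and (iii).
\end{proof}

\subsection{The functional and its factorization}

The \emph{planted distribution} draws $x\sim\mu$ and then makes $N_y$ Poisson with mean $pw_y(x)$. Given $x$, its density with respect to the law of $G$ is $\cL_1$, where
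\[
\cL_z(x,G)=\prod_{y}(1+zf_y(x))^{N_y}e^{-pzf_y(x)} .
\]
Define $\cE_G[q]$ to be the sum of the coefficients of $z^0,\dots,z^{3T}$ in $\E_{x\sim\mu}[q\,\cL_z]$. In the slice model, $\cE_G$ vanishes on all multiples of $L-B$. Let $M(G)$ be the symmetric operator on $V_R$ with $\ip{q,M(G)q'}=\cE_G[qq']$.

Let $\cF_j$ be the space of polynomials of degree at most $j$ in the $N_y$, with inner product $\E_G$. It has the orthonormal Charlier basis $\chi_Y$, indexed by multisets with $|Y|\le j$. We call the span of the $\chi_Y$ with $|Y|=j$ \emph{level $j$}. The coefficient of $z^j$ in $\cL_z$ lies in level $j$. Let $\nabla_y$ be the forward difference in $N_y$, and let $a_y=\sqrt p\,\nabla_y$. This operator lowers the level by one, and $\sum_y\|a_yF\|^2\le j\|F\|^2$ on $\cF_j$.

An element $F=\sum_YF_Y\chi_Y$ of $V_d\otimes\cF_j$ is a $V_d$-valued function of $G$, with $\|F\|^2=\E_G\|F(G)\|^2$. Define $W_z$ and the block-diagonal operator $A_z$ by
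\[
W_z=\exp\Big(z\sum_y\sqrt p\,f_ya_y\Big),\qquad
\ip{F,A_zF'}=\sum_Y\E_\mu\Big[F_YF'_Y\prod_{y\in Y}(1+zf_y)\Big].
\]
Here $W_z$ maps $V_R\otimes\cF_{4T}$ to $V_{R+4kT}\otimes\cF_{4T}$, on which $A_z$ acts. Write $W=W_1$ and $A=A_1$, and note that $A\succeq0$. The following identity of polynomials in $z$ is the classical factorization of a change of Poisson intensity:
\begin{equation}\label{eq:fact}
\E_G\E_\mu[FF'\cL_z]=\ip{W_zF,A_zW_zF'} .
\end{equation}
To check it, fix $x$ and $0\le z\le1$. It suffices to consider one $y$. Let $\lambda=p(1+zf_y)$ and let $\E_\lambda$ denote expectation under the Poisson law of mean $\lambda$. Parseval's identity gives $\E_\lambda[FF']=\sum_j\frac{\lambda^j}{j!}\E_\lambda[\nabla^jF]\,\E_\lambda[\nabla^jF']$. Now substitute $\E_\lambda[F]=\E_p[e^{(\lambda-p)\nabla}F]$ and $\ip{\chi_j,F}=\sqrt{p^j/j!}\,\E_p[\nabla^jF]$.

Let $\cH=V_R\otimes\cF_T$. For $F\in\cH$, write $MF$ for the function $G\mapsto M(G)F(G)$, and $\bM F$ for its projection onto levels at most $T$. By~\eqref{eq:fact},
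\[
\bM=W^\dagger AW\quad\text{on }\cH .
\]
Let $\Omega$ multiply level $j$ by $\omega^j$. For an operator $Z$ put $\|Z\|_*=\max\{\|Z\|,\|\Omega Z\Omega^{-1}\|,\|\Omega^{-1}Z\Omega\|\}$. This norm is submultiplicative and invariant under adjoints. By Lemma~\ref{lem:mult}, for $|z|=1$ the part of $W_z$ that lowers the level by $i$ has norm at most $C\eta^i$. Since $\omega\eta=o(1)$,
\begin{equation}\label{eq:near}
\|W-I\|_*=o(1).
\end{equation}

We also need the functions that vanish in the planted distribution. Let $(N)_H$ be the product of falling factorials of the $N_y$ given by the multiset $H$. It is zero unless $H\subseteq G$. Put
\[
\cN_d=\bigoplus_{|H|\le T}K_{H,d}\otimes(N)_H,\qquad I_d(G)=\sum_{H\subseteq G,\ |H|\le T}K_{H,d}.
\]
The first sum is direct because the $(N)_H$ form a basis of $\cF_T$. If $F\in\cN_d$, then $F(G)\in I_d(G)$ for every $G$. Such an $F$ is zero almost surely in the planted distribution, so $AWF=0$ by~\eqref{eq:fact}.

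\begin{lemma}\label{lem:block}
The block of $M$ from level $j\le T$ to level $j'$ has norm at most $C\kappa\eta^{|j'-j|}$. Consequently, for $F\in\cH$:
\begin{enumerate}
\item[(i)] $\|MF\|\le C\kappa\|F\|$ and $\|MF-\bM F\|\le C\kappa\omega^{-T}\|\Omega F\|$;
\item[(ii)] if $F\in\cN_d$ with $d\le R$, then $\|MF\|\le C\kappa\eta^T\|F\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The block is zero unless $j'\le4T$. For complex $|z|=1$, Lemma~\ref{lem:small}(i) gives $\|A_z\|\le C\kappa$. So the corresponding block of the form~\eqref{eq:fact} has norm at most $C\kappa\eta^{|j'-j|}$. By Cauchy's estimate, so does each of its Taylor coefficients. This proves the first claim, and (i) follows because $\eta\le1/\omega$. For (ii), the truncation at $z^{3T}$ does not affect the levels of $MF$ up to $2T$. These levels therefore vanish, as $AWF=0$.
\end{proof}

\section{Positivity}\label{sec:pos}

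Let $\widetilde W=\Pi_RW$, an operator on $\cH$. By~\eqref{eq:near}, both $\widetilde W$ and its inverse are $I+o(1)$ in $\|\cdot\|_*$. By Lemma~\ref{lem:small}(i),
\begin{equation}\label{eq:tail}
\|A(I-\Pi_R)\|\le C\kappa\Lambda^{-R-1}=o(\Lambda^{-R}).
\end{equation}

\subsection{Approximate positivity}

\begin{lemma}\label{lem:psd}
With high probability, $M(G)\succeq-\Lambda^{-R}I$.
\end{lemma}

\begin{proof}
Let $s\ge s_0=\Lambda^{-R}$. By~\eqref{eq:near} and~\eqref{eq:tail},
\[
\bM+sI=\widetilde W^\dagger\big(\Pi_RA\Pi_R+s(I+Z)\big)\widetilde W,\qquad\|Z\|_*=o(1).
\]
The operator $\Pi_RA\Pi_R$ is positive semidefinite and commutes with $\Omega$. So after conjugation by $\Omega$, the symmetric part of the middle factor is still at least $s/2$. Hence $\|\Omega(\bM+sI)^{-1}\Omega^{-1}\|\le3/s$.

View each $v$ in an orthonormal basis of $V_R$ as a constant function of $G$. Let $\Psi_s(G)$ be the matrix whose columns are the values at $G$ of the functions $(\bM+sI)^{-1}v$. Then
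\[
(M(G)+sI)\Psi_s(G)=I+\Gamma_s(G),
\]
where $\Gamma_s$ is an error term. Put $\xi=\omega^{-T}$. The resolvent bound and Lemma~\ref{lem:block}(i) show that, in Frobenius norm, $\E\|\Psi_s\|_F^2\le n^{O(R)}/s^2$ and $\E\|\Gamma_s\|_F^2\le n^{O(R)}\xi^2/s^2$.

Suppose $M(G)$ has an eigenvalue $-\lambda\le-s_0$. Multiplying the last display on the left by a unit eigenvector gives $1\le|s-\lambda|\,\|\Psi_s\|_F+\|\Gamma_s\|_F$. Square this and integrate over $s\in[\lambda,\lambda+\xi]$ to get
\[
\xi\le2\int_{s_0}^\infty\big(\xi^2\|\Psi_s\|_F^2+\|\Gamma_s\|_F^2\big)\,ds .
\]
The right side has expectation at most $n^{O(R)}\xi^2$. So the probability of such an eigenvalue is at most $n^{O(R)}\xi$, which is $o(1)$ since $T\gg R$.
\end{proof}

\subsection{No accidental null vectors}

To remove the error in Lemma~\ref{lem:psd}, we show that the only low-degree polynomials that are nearly null for $M(G)$ are those forced by the constraints.

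\begin{lemma}\label{lem:margin}
Let $d\le2D$. There are linear maps $g\mapsto\iota_g\in\cN_d$ and $g\mapsto\psi_g\in\cH$ on $V_d$, with $\|\iota_g\|\le2\|g\|$, such that with high probability the following holds for all $g\in V_d$:
\[
\big\|g-\iota_g(G)-\Pi_dM(G)\psi_g(G)\big\|\le\tfrac12\|g\|,\qquad
\|\psi_g(G)\|+\|M(G)\psi_g(G)\|\le n^{O(D)}\|g\| .
\]
In particular, $\cE_G[g\,\psi_g(G)]\ge\frac12\|g\|^2$ whenever $g\perp I_d(G)$.
\end{lemma}

\begin{proof}
Work in $V_d\otimes\cF_T$. Let $A_d=\Pi_dA\Pi_d$, and let $Q$ be the orthogonal projection onto $\ker A_d=\bigoplus_YK_{Y,d}\otimes\chi_Y$. By Lemma~\ref{lem:small}(ii), the pseudoinverse of $A_d$ satisfies $\|A_d^+\|\le C\Lambda^{2d}$.

Let $E=A_d^+\Pi_dA$. In block $Y$, this operator projects onto $V_d$ in $L^2(\mu_Y)$ and takes the representative orthogonal to $K_{Y,d}$. So $E=I-Q$ on $V_d\otimes\cF_T$. For $q\perp V_d$ in block $Y$, Lemma~\ref{lem:small} gives
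\[
\|Eq\|\le C\Lambda^d\|q\|_{\mu_Y}\le C\sqrt\kappa\,\Lambda^{-1}\|q\|.
\]
Thus $\|E\|_*=O(1)$. By~\eqref{eq:near}, the restriction $Z$ of $EW$ to $V_d\otimes\cF_T$ has the form
\[
Z=I-Q+Z',\qquad\|Z'\|_*=o(1).
\]
Since $AW$ kills $\cN_d$, we have
\[
\cN_d\subseteq\ker Z\subseteq(I+Z')^{-1}\operatorname{range}Q .
\]
The two outer spaces both have dimension $\sum_{|H|\le T}\dim K_{H,d}$, so they are equal.

The operator $(I+Z')^{-1}Q+Z^\dagger(I-Q)$ is $I+o(1)$ in $\|\cdot\|_*$. Let $F$ be the preimage under it of the constant function $g$. Then $\|\Omega F\|\le(1+o(1))\|g\|$. Define
\[
\iota_g=(I+Z')^{-1}QF\in\cN_d,\qquad\psi_g=\widetilde W^{-1}A_d^+F .
\]
Then $\|\Omega\psi_g\|\le C\Lambda^{2d}\|g\|$, and
\[
g-\iota_g=Z^\dagger(I-Q)F=\Pi_dW^\dagger AA_d^+F=\Pi_dW^\dagger A\widetilde W\psi_g .
\]
By~\eqref{eq:tail} and Lemma~\ref{lem:block}(i), the right side is within $n^{O(D)}\Lambda^{-R}\|g\|$ of $\Pi_dM\psi_g$. Also $\|M\psi_g\|\le n^{O(D)}\|g\|$. Apply Markov's inequality to the $n^{O(D)}$ vectors of an orthonormal basis of $V_d$, and use $R\gg D$. For the last claim, take the inner product with $g$.
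\end{proof}

\section{Satisfying the constraints exactly}\label{sec:exact}

We suppress $G$ from the notation. Write $\cE$ and $\|\cdot\|$ for the slice model, and $\cE^0$ and $\|\cdot\|_0$ for the cube model. On $V_{2D}$ the two norms agree up to a factor $n^{O(D)}$. We want a functional that vanishes on
\[
J=I^0_{2D}+(L-B)V_{2D-1}.
\]
We know that $\cE$ is tiny on the generators of $J$. The difficulty is that a short vector of $J$ might only be expressible with huge coefficients. We rule this out using $\cE^0$, which satisfies the instance exactly.

\begin{lemma}\label{lem:cube}
With high probability:
\begin{enumerate}
\item[(i)] $\cE^0[\iota q]=0$ for all $\iota\in I^0_{2D}$ and $q\in V_{R+r}$;
\item[(ii)] $\sum_{|U|\le u}|\cE^0[x^U]|\le n^{1+u(1/2-\delta/k)}$ for all $u\le2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the cube model, $f_y$ has only Fourier terms of degree at least $t$, and averaging over the signs $a$ gives $\sum_yf_y=0$. So $\cL_z=\prod_{y\in G}(1+zf_y)$, and
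\[
\cE^0[q]=\sum_{H'\subseteq G,\ |H'|\le3T}\E_x\Big[q\prod_{y\in H'}f_y\Big],
\]
where repeated constraints are treated as distinct. For $q=x^U$, the term of a nonempty $H'$ is $O(1)$, and it vanishes unless $U$ is the boundary of a configuration on $H'$. For $c\le3T$, Lemma~\ref{lem:conf} bounds the expected number of $c$-configurations with boundary of size $u$ by $O(n^{u/2-\delta c})$. Since $c\ge u/k$, Markov's inequality gives (ii). The same bound shows that with high probability every such configuration has $u\ge\delta c$.

Now let $\iota\in K^0_{H,2D}$, with $H\subseteq G$ and $|H|\le T$. Only sets with $|H'|\le(2D+R+r)/\delta\le T$ contribute to $\cE^0[\iota q]$. We may therefore sum over exactly the sets $H'=H_1\cup H_2$ with $H_1\subseteq H$, $H_2\subseteq G\setminus H$ and $|H_2|\le T$. Summing over $H_1$ first produces the factor $\iota\prod_{y\in H}w_y$, which is identically zero.
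\end{proof}

\begin{lemma}\label{lem:gap}
With high probability, $|\cE[q]|\le n^{O(r)}\eta^T\|q\|$ for all $q\in J$.
\end{lemma}

\begin{proof}
\emph{Step 1: $q\in I^0_{2D}$.} Let $\gamma$ be the maximum of $|\cE[g]|$ over $g\in I^0_{2D}$ with $\|g\|_0\le1$. For such a $g$, apply Lemma~\ref{lem:margin} in the cube model with $d=2D$. The vector $g-\iota_g(G)$ lies in $I^0_{2D}$, so by Lemma~\ref{lem:cube}(i) it is orthogonal to $M^0(G)\psi_g(G)$. Hence $\|g-\iota_g(G)\|_0\le1/2$.

Next, $\iota_g\in\cN^0_{2D}\subseteq\cN_{2D}$. Apply Lemma~\ref{lem:block}(ii) in the slice model, and Markov's inequality over a basis of $V_{2D}$. This gives $|\cE[\iota_g(G)]|\le n^{O(D)}\eta^T$ for all such $g$, with high probability. Thus $\gamma\le n^{O(D)}\eta^T+\gamma/2$, and so $\gamma\le n^{O(D)}\eta^T$.

\emph{Step 2: general $q$.} Write $q=\iota+(L-B)g$ with $\iota\in I^0_{2D}$ and $g\in V_{2D-1}$. Since $(L-B)I^0_{2D-1}\subseteq I^0_{2D}$, we may take $g\perp I^0_{2D-1}$ in the cube model. We claim that
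\begin{equation}\label{eq:inj}
\|g\|_0\le n^{O(r)}\|q\|_0 .
\end{equation}
Given this, $\|\iota\|_0\le n^{O(r)}\|q\|_0$. Since $\cE[q]=\cE[\iota]$, Step~1 then finishes the proof.

To prove~\eqref{eq:inj}, scale so that $\|g\|_0=1$. Lemma~\ref{lem:margin} gives $\psi\in V_R$ with $\|\psi\|_0\le n^{O(D)}$ and $\cE^0[g\psi]\ge1/2$. Write $e_j=\sum_{|U|=j}x^U=\mathrm{Kr}_j(L)$, where $\mathrm{Kr}_j$ is the Krawtchouk polynomial. As $n\to\infty$, the polynomial $b\mapsto n^{-j/2}\mathrm{Kr}_j(b\sqrt n)$ converges coefficientwise to the Hermite polynomial $\mathrm{He}_j(b)/j!$. Consecutive Hermite polynomials have no common zero. So $|\mathrm{Kr}_j(B)|\ge n^{r/2}/C$ for some $j\in\{r,r+1\}$.

Write $e_j=\mathrm{Kr}_j(B)+(L-B)e'$, where $e'\in V_r$ has coefficients of size $n^{O(r)}$. By Lemma~\ref{lem:cube}(i),
\[
\mathrm{Kr}_j(B)\,\cE^0[g\psi]=\cE^0[g\psi e_j]-\cE^0[q\psi e'].
\]
By Lemma~\ref{lem:cube}(ii), the first term on the right is at most $n^{r/2-\delta r/k+O(R)}$ in absolute value. This is $o(n^{r/2})$, since $r\gg R$. The second term is at most $n^{O(r)}\|q\|_0$ in absolute value. The left side has absolute value at least $n^{r/2}/C$, so~\eqref{eq:inj} follows.
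\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $q\in V_{2D}$, let $\cE^*[q]$ be the value of $\cE$ on the component of $q$ orthogonal to $J$. Then $\cE^*$ vanishes on $J$, so it satisfies the instance and the identity $L=B$. By Lemma~\ref{lem:gap},
\begin{equation}\label{eq:close}
|\cE^*[q]-\cE[q]|\le n^{O(r)}\eta^T\|q\| .
\end{equation}
The random variable $\cE[1]$ has mean $1$, and by Lemma~\ref{lem:block} its standard deviation is $O(\kappa\eta)=o(1)$. So $\cE^*[1]>0$ with high probability.

It remains to show $\cE^*[g^2]\ge0$ for $g\in V_D$. Lemma~\ref{lem:small}(iii) gives $I_DV_D\subseteq J$, so we may assume $g\perp I_D$ and $\|g\|=1$. Let $\psi=\psi_g(G)$ be as in Lemma~\ref{lem:margin}, and let $M'=M(G)+\Lambda^{-R}I$. By Lemma~\ref{lem:psd}, $M'\succeq0$. We have $\ip{g,M'\psi}\ge1/4$ and $\ip{\psi,M'\psi}\le n^{O(D)}$. Cauchy--Schwarz now gives
\[
\cE[g^2]=\ip{g,M'g}-\Lambda^{-R}\ge n^{-O(D)},
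\]
because $R\gg D$. Since $T\gg r$, \eqref{eq:close} gives $\cE^*[g^2]>0$. So $\pE=\cE^*/\cE^*[1]$ is the required pseudoexpectation.
\end{proof}

\section{Imbalance at high degree}\label{sec:high}

The notation of Sections~\ref{sec:model}--\ref{sec:exact} is no longer in force, and constants now depend only on $k$. Our assumption on $\Delta$ gives $d_*/\log n\to\infty$.

\subsection{Tilting by a random field}

\begin{fact}[{\cite{KMOW17}; see also \cite[Section~3 and Appendix~A]{KOS19}}]\label{fact:kmow}
Let $s=c_0n/\Delta^{2/(t-2)}$, with $c_0$ a small constant. With high probability, the instance is satisfied by a pseudoexpectation $\pE_0$ of degree $d_0=\Omega(d_*)$ with the following property. If $U\ne\emptyset$ and $\pE_0[x^U]\ne0$, then $U$ is the boundary of a configuration of at most $s$ constraints.
\end{fact}

The last property is read off from the construction. There $\pE_0[x^U]$ is an expectation under a normalized product of at most $s$ densities, each a marginal of some $\nu_a$. One expands this product in the Fourier basis.

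\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Let $R\le d_0/4$ be even, with $R=\Theta(d_*)$ and $R/n$ below a small constant. The constants $C_1,C_2,C_3$ below do not depend on this choice. Put $z=\sqrt{R/n}$. Choose $D=\Theta(R/\log(n/R))$ so that $\sum_{j\le2D}\binom njz^{-j}\le e^R$. Note that $D=\Omega(d_*/\log\Delta)$. Let $q_1=1,q_2,\dots$ be an orthonormal basis of $V_D$ for the form $\pE_0[qq']$, modulo its null space. For a word $w\in[n]^j$ put $x^w=\prod_ix_{w_i}$.

\emph{Step 1: the moments of $\pE_0$ are sparse.} Let $\mathcal S=\{U:\pE_0[x^U]\ne0\}$. By Fact~\ref{fact:kmow}, Lemma~\ref{lem:conf} and $c\ge u/k$, the expected number of candidate sets of size $u\ge1$ is at most $(kn/u)^{u/2}$. Since $\sum_u(kR/u)^{u/2}=e^{O(R)}$, with high probability $\sum_{U\in\mathcal S}z^{|U|}\le e^{O(R)}$. Fix such an instance.

For $|w|\le R$, Cauchy--Schwarz gives $|\pE_0[q_aq_bx^w]|\le1$. This moment vanishes unless $x^w=x^{U'}$, where $U'$ differs from a member of $\mathcal S$ in at most $2D$ elements. The sum of $z^{|U'|}$ over such $U'$ is $e^{O(R)}$. The number of words of length $j$ with $x^w=x^{U'}$ is at most
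\[
j!\,z^{-j}\sinh(z)^{|U'|}\cosh(z)^{n-|U'|}\le j!\,z^{-j}z^{|U'|}e^{R/2}.
\]
Therefore
\begin{equation}\label{eq:sparse}
\sum_{a,b}\sum_{w\in[n]^j}\pE_0[q_aq_bx^w]^2\le e^{C_1R}\,j!\,z^{-j}\qquad(j\le R).
\end{equation}

\emph{Step 2: tilting nearly preserves positivity.} Let $\gamma(\tau)$ be a standard Brownian motion in $\mathbb R^n$. Let $H_j(\tau)\in V_j$ be the coefficient of $\lambda^j$ in $\exp(\lambda\ip{\gamma(\tau),x}-\lambda^2n\tau/2)$. Then $dH_j=H_{j-1}\sum_ix_i\,d\gamma_i$. Define
\[
\cE_\tau(q,w)=\sum_{0\le j\le R-|w|}\pE_0[q\,x^wH_j(\tau)],
\]
which is zero if $|w|>R$. Put $\rho^2=C_2R/z$. Let $M_\tau$ be the symmetric matrix, indexed by pairs $(a,u)$ with $u$ a word of length at most $R$, whose entries are
\[
M_\tau[(a,u),(b,v)]=\rho^{-|u|-|v|}\,\cE_\tau(q_aq_b,uv).
\]
The block of $M_0$ with $|u|,|v|\le R/2$ is positive semidefinite. By~\eqref{eq:sparse}, the other entries have total square at most $(R+1)^2e^{C_1R}C_2^{-R/2}$. This is at most $e^{-2R}$ if $C_2$ is large. So the negative part of $M_0$ has Frobenius norm at most $e^{-R}$.

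Let $S_i$ append the letter $i$ to a word, sending words of length $R$ to zero. Then
\[
dM_\tau=\rho\sum_iM_\tau S_i\,d\gamma_i,\qquad\sum_iS_iS_i^\top\preceq I,
\]
and each $M_\tau S_i$ is symmetric. Let $F(\lambda)=\lambda_-^4$, where $\lambda_-=\max(-\lambda,0)$, and let $\Phi_\tau=\tr F(M_\tau)$. In an eigenbasis of $M_\tau$, the second derivative of $\tr F$ in a symmetric direction $X$ is
\[
\sum_{j,l}\frac{F'(\lambda_j)-F'(\lambda_l)}{\lambda_j-\lambda_l}X_{jl}^2\ \le\ 24\sum_j(\lambda_j)_-^2\sum_lX_{jl}^2 ,
\]
where the quotient means $F''(\lambda_j)$ if $\lambda_j=\lambda_l$. For $X=M_\tau S_i$, the $j$th row of $X$ is $\lambda_j$ times the $j$th row of $S_i$. Summing over $i$, the second derivatives total at most $24\Phi_\tau$. It\^o's formula and Gr\"onwall's inequality give $\E\Phi_\tau\le e^{12\rho^2\tau}\Phi_0$.

Stop at $\tau=R/(12\rho^2)=z/(12C_2)$. Then $\E\Phi_\tau\le e^{-3R}$. Put $\theta=\Phi_\tau^{1/4}$, so that $M_\tau\succeq-\theta I$. The functional
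\[
\cE'[q]=\cE_\tau(q,\emptyset)+\theta\,\pE_0[q]\qquad(q\in V_{2D})
\]
is nonnegative on squares. It satisfies the instance because $\pE_0$ does.

\emph{Step 3: the tilt creates imbalance.} For $\sigma\in\{\pm1\}^n$, let $\val(\sigma)$ be the maximum of $\pE\ip{\sigma,x}$ over degree-$2D$ pseudoexpectations that satisfy the instance. Take $\sigma=\operatorname{sign}\gamma(\tau)$, which is uniform, and put $Z=\cE'[1]\ge0$. Then $\cE'[\ip{\sigma,x}]\le Z\val(\sigma)$.

The generating function of $\E[\sigma_iH_j]$ is $x_i\operatorname{erf}(\lambda\sqrt{\tau/2})$. As $\tau$ is small, it follows that
\[
\E[Z\val(\sigma)]\ge n\sqrt\tau/2-n\,\E\theta .
\]
We have $\E Z=1+o(1)$. The variables $\pE_0[H_j]$ are orthogonal, with second moments $\frac{\tau^j}{j!}\sum_{|w|=j}\pE_0[x^w]^2$. So~\eqref{eq:sparse} gives $\E Z^2\le e^{O(R)}$.

Changing one $\sigma_i$ changes $\val$ by at most $2$. By McDiarmid's inequality and Cauchy--Schwarz, for large $C_3$,
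\[
\E[Z\val(\sigma)]\le\big(\E\val(\sigma)+C_3\sqrt{nR}\big)\,\E Z+2ne^{-R}.
\]
Now $n\sqrt\tau=\Theta(n^{3/4}R^{1/4})$, which dominates $C_3\sqrt{nR}$ because $R/n$ is small. So $\E\val(\sigma)=\Omega(n^{3/4}R^{1/4})$. By McDiarmid's inequality again, the same lower bound holds for $\val(\sigma)$ and $\val(-\sigma)$ with high probability.

Finally, replacing each $x_i$ by $\sigma_ix_i$ preserves the distribution of the instance. So with high probability $\pE[L]$ can be made both at least $cn^{3/4}d_*^{1/4}$ and at most its negative. Convex combinations give all values in between.
\end{proof}

\subsection{Fixing more variables}

Theorem~\ref{thm:pin} uses the construction of~\cite{KOS19}, except that we choose which variables to fix after seeing the instance. Split the variables into pairs. Fix the values of the variables in a union $U$ of pairs, and impose $x_i=-x_{i'}$ on every other pair. Put $\zeta'=(k+1)\zeta$. Call a set of $c\le s$ constraints \emph{bad} if it touches $v$ variables of $U$ and $w$ other pairs, where
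\begin{equation}\label{eq:bad}
v/2+w<(k-t/2+\zeta')c .
\end{equation}

\begin{fact}[{\cite[Theorem~3.1 and Appendix~B]{KOS19}}]\label{fact:kos}
Let $k/s\le\zeta\le1/2$. If no set is bad, then some pseudoexpectation of degree $\Omega(\zeta s)$ satisfies the instance and all the added identities.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:pin}]
Put $p=c_0\Delta^{-1/(t-2)}$ with $c_0$ small, and let $s=p^2n$. Choose $\zeta=\Theta(1/\log(1/p))$ so that $\zeta'\le1/4$ and $p^{-2\zeta'}\le2$. Then $\zeta s=\Omega(d_*)$. Let $U_0$ be a fixed union of $\lfloor pn/2\rfloor$ pairs.

A \emph{suspect} consists of $c\le s$ constraints, $v$ variables of $U_0$, and $w$ pairs disjoint from those variables. We require that~\eqref{eq:bad} holds, that the variables and pairs cover the constraints, and that the incidence graph is connected. For any $U\subseteq U_0$, a bad set has a bad connected component, which gives a suspect.

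Put $X=kc-v-w$. The expected number of suspects with given $c,v,w$ is at most
\[
\Big(\frac{em}c\Big)^c\binom{pn}v\binom{n/2}w\Big(\frac{2kc}n\Big)^{kc}\le\Big(\frac{C\Delta n}c\Big)^cp^v\Big(\frac cn\Big)^X .
\]
By~\eqref{eq:bad}, $v+2X>(t-2\zeta')c$. For $v=0$ the bound is thus at most $(C\Delta(c/n)^{t/2-1-\zeta'})^c$, and these terms sum to $o(1)$. So with high probability every suspect has $v\ge1$.

Connectivity gives $X\ge c-1$, and $c/n\le p^2$. So in general the bound is at most
\[
(C\Delta)^c\,\frac nc\,p^{\,v+2(X-c+1)}\le\frac{p^2n}c\big(C\Delta p^{\,t-2-2\zeta'}\big)^c .
\]
For small $c_0$, its sum over $v$ and $w$ is at most $2^{-c}p^2n/c$. Hence suspects touch $O(p^2n)$ pairs in expectation.

It follows that with high probability they touch at most $pn/8$ pairs. If $p\to0$, this is Markov's inequality. If $\Delta$ is bounded, apply Markov's inequality to the suspects with $c>c_1$, for an arbitrarily large constant $c_1$. Apply Chebyshev's inequality to the number of remaining suspects of each size, whose variance is $O(n)$.

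For even $|B|\le pn/2$, let $U$ consist of $|B|/2$ untouched pairs of $U_0$, and fix its variables to the sign of $B$. No set is bad, and the added identities imply $L=B$. Apply Fact~\ref{fact:kos}.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have determined, up to factors $n^{o(1)}$, how much imbalance constant-degree SOS needs in order to refute random $t$-XOR. The answer is never less than $n^{3/4}$ below the usual refutation threshold.

The main open problem is whether Theorem~\ref{thm:mean} holds with the identity $L=B$ in place of $\pE[L]=B$. We expect that it does, up to logarithmic factors. Our methods meet two obstacles. The constants in Lemma~\ref{lem:small}(ii) are not controlled when the degree grows. The argument of Section~\ref{sec:high} handles gradual tilts, but not conditioning on the exact value of $L$.

A second problem is to find the threshold for each individual predicate. Theorem~\ref{thm:main} is tight for parity, but other predicates with the same $t$ may tolerate more imbalance.

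\appendix
\section{Refuting imbalanced XOR}\label{app:ref}

The proof of \cite[Proposition~C.1]{KOS19} moves one variable of each equation to the other side. Moving half of them gives the bound that matches Theorem~\ref{thm:main}. Let $e_h=\sum_{|U|=h}x^U$.

\begin{proposition}\label{prop:ref}
Consider random $t$-XOR with $n^{\ell/2}\le m\le n^{t/2}$. With high probability, every pseudoexpectation of degree $2t$ that satisfies the instance has $|\pE[e_h]|\le\binom nh\eps_*^h\polylog n$.
\end{proposition}

If $\pE$ also satisfies $L=B$ with $|B|\gg\sqrt n$, then $\pE[e_h]=(1+o(1))\binom nh(B/n)^h$. So $|B|\le n\eps_*\polylog n$. For $t=3,4$ we get $|\pE[L]|\le n\eps_*\polylog n$ without assuming the identity, because $e_1=L$ and $\pE[L]^2\le2\pE[e_2]+n$.

\begin{proof}
Let $\|q\|_{\mathrm{sos}}$ be the maximum of $|\pE[q]|$ over all pseudoexpectations of degree $2t$. Let $S_1,\dots,S_m$ be independent random $s$-sets, and let $b_1,\dots,b_m$ be independent random signs. For $2\le s\le t$ and $m\ge n^{s/2}$, Allen, O'Donnell and Witmer \cite[Sections~4 and~6]{AOW15} show that with high probability
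\[
\Big\|\sum_jb_jx^{S_j}\Big\|_{\mathrm{sos}}\le\sqrt{mn^{s/2}}\,\polylog n .
\]
For $s=1$, summing the absolute values of the coefficients gives the bound $\sqrt{mn}\log n$. So for $s\in\{h,\ell\}$ the left side is at most $K=\sqrt{mn^{\ell/2}}\polylog n=m\eps_*^h\polylog n$.

Write the $j$th equation as $x^{S_j}=b_jx^{S'_j}$, with $|S_j|=h$ and $|S'_j|=\ell$. Put $X=\sum_jx^{S_j}$. If $\pE$ satisfies the instance, then $|\pE[X]|=|\pE\sum_jb_jx^{S'_j}|\le K$.

Let $X'$ be an independent copy of $X$. The law of $X-X'$ is unchanged if its $m$ terms are given random signs, so $\|X-X'\|_{\mathrm{sos}}\le2K$ with high probability. Condition on $X$ and choose a pseudoexpectation attaining $\|X-\E X\|_{\mathrm{sos}}$. By Chebyshev's inequality, its value on $X'-\E X'$ is at most $2\sqrt m$ in absolute value with probability at least $3/4$. Hence $\|X-\E X\|_{\mathrm{sos}}\le2K+2\sqrt m$ with high probability. Since $\E X=m\,e_h/\binom nh$, the proposition follows.
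\end{proof}

\end{document}
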